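\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Den}{\operatorname{Den}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\uh}{\upharpoonright}
\newcommand{\ned}{\leq_{\mathrm{ned}}}
\newcommand{\ued}{\leq_{\mathrm{ued}}}

\begin{document}

\title[Density, c.e.\ sets, and the jump]{Asymptotic density, computably
enumerable sets, and the Turing jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Downey, Jockusch and Schupp proved that a c.e.\ degree is nonlow if and
only if it contains a c.e.\ set of density $1$ with no computable subset
of density $1$. We determine, for every c.e.\ set $A$ and every real
$r\in(0,1]$, the degrees of the subsets of $A$ of density $r$. If there
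are any, they are the degrees whose jumps lie above a fixed degree, and
we characterize the families of such classes that occur in each c.e.\
degree. We draw three consequences: (i) Every c.e.\ degree $\mathbf a$
contains a c.e.\ set of density $1$ whose subsets of nonzero density
have exactly the degrees $\mathbf b$ with $\mathbf b'\geq\mathbf a'$.
(ii) In a nonlow c.e.\ degree, the densities of the computable subsets
of a c.e.\ set of density $1$ can form any nonempty initial segment of
the $\Delta^0_2$ reals in $[0,1]$ with left-$\Sigma^0_4$ supremum, and
nothing else. (iii) There is a minimal pair in the uniform and
nonuniform effective dense degrees. This answers a question of Astor,
Hirschfeldt and Jockusch.
\end{abstract}

\maketitle

\section{Introduction}

An undecidable problem can be easy on almost all of its instances.
Kapovich, Myasnikov, Schupp and Shpilrain \cite{KMSS} made this precise
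in group theory by considering partial algorithms which are never wrong
and which halt on a set of asymptotic density $1$. Jockusch and Schupp
\cite{JS} then brought these \emph{generic} algorithms into
computability theory. The halting set of a generic algorithm is a c.e.\
set of density $1$. To turn the algorithm into one that always halts,
and only rarely declines to answer, one looks for a computable subset of
the halting set which still has density $1$. Jockusch and Schupp showed
that there need not be one. In this paper we determine how much
information is needed to find such a subset, or a subset of any other
prescribed density.

\begin{defn}
For $S\subseteq\omega$ and $n>0$, let $S\uh n=S\cap[0,n)$ and
$\rho_n(S)=|S\uh n|/n$. The \emph{lower density} and \emph{upper
density} of $S$ are $\liminf_n\rho_n(S)$ and $\limsup_n\rho_n(S)$. When
they agree, their common value is the \emph{density} of $S$.

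Let $\Spec_r(A)$ be the class of Turing degrees of subsets of $A$ of
density $r$. The \emph{jump cone} above a degree $\mathbf c$ is
$\J(\mathbf c)=\{\mathbf b:\mathbf b'\geq\mathbf c\}$.
\end{defn}

The closest earlier work is that of Downey, Jockusch and Schupp, whose
main result is the following.

\begin{thm}[\cite{DJS}, Corollary 4.4]\label{old}
A c.e.\ degree is nonlow if and only if it contains a c.e.\ set of
density $1$ with no computable subset of density $1$. The same holds
with ``no computable subset of nonzero density''.
\end{thm}

With Astor, they also found a c.e.\ set $A$ of density $1$ with
$\Spec_1(A)=\J(\mathbf 0'')$ (\cite{DJS}, Corollary 4.2). Hirschfeldt,
Jockusch, McNicholl and Schupp \cite{HJMS} later proved an analogue of
Theorem \ref{old} for coarse computability. The results of \cite{DJS}
just quoted are special cases of the next theorem, in which the degree
of a real means the degree of its lower cut.

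\begin{thm}\label{worst}
Every c.e.\ degree $\mathbf a$ contains a c.e.\ set $A$ of density $1$
such that
\[
\Spec_r(A)=\J(\mathbf a'\cup\deg r)\qquad\text{for all } r\in(0,1].
\]
This is optimal: for every c.e.\ set $A\in\mathbf a$ and $r\in(0,1]$, the
class $\Spec_r(A)$ is either empty or contains
$\J(\mathbf a'\cup\deg r)$.
\end{thm}

Theorem \ref{worst} describes only the worst sets in each degree. One
would like to know all the possibilities, for all $r$ at once and with no
hypothesis on the density of $A$. Our main theorem gives them. Let
$Q=\mathbb Q\cap[0,1)$.

\begin{defn}
An \emph{$\mathbf a$-profile} is a function
$f:Q\times\omega\to\omega\cup\{\infty\}$ of the form $f(q,i)=|V_{q,i}|$,
where the sets $V_{q,i}$ are uniformly c.e.\ in $\mathbf a$. Let
$f^{<r}(q,i)$ be $f(q,i)$ if $q<r$, and $0$ otherwise. Let
$\mathcal S_r(f)$ be empty if $f^{<r}$ takes the value $\infty$, and
otherwise let
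\[
\mathcal S_r(f)=\J(\deg r\cup\deg f^{<r}).
\]
\end{defn}

\begin{thm}\label{main}
Let $\mathbf a$ be a c.e.\ degree.
\begin{itemize}
\item[(i)] For every c.e.\ set $A\in\mathbf a$ there is an
$\mathbf a$-profile $f$ such that $\Spec_r(A)=\mathcal S_r(f)$ for all
$r\in(0,1]$.
\item[(ii)] For every $\mathbf a$-profile $f$ there is a c.e.\ set
$A\in\mathbf a$ such that $\Spec_r(A)=\mathcal S_r(f)$ for all
$r\in(0,1]$.
\end{itemize}
In both parts, $A$ has density $1$ if and only if $f$ is finite-valued.
\end{thm}

The proof of Theorem \ref{old} in \cite{DJS} combines diagonalization
with a nonuniform permitting argument. We instead define $A$ directly
from the profile, by thinning out $\omega$ on a sparse family of
intervals. The idea of coding information by the positions of gaps comes
from \cite{DJS}, Theorem 4.1.

Returning to computable subsets, let $\Den(A)$ be the set of densities of
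the computable subsets of $A$, and let $\Delta$ be the set of
$\Delta^0_2$ reals in $[0,1]$. Theorem \ref{old} says that each nonlow
c.e.\ degree contains a c.e.\ set $A$ of density $1$ with
$\Den(A)=\{0\}$. We find the whole range of $\Den(A)$.

\begin{thm}\label{den}
Let $\mathbf a$ be a c.e.\ degree, and let $A$ range over the c.e.\ sets
in $\mathbf a$.
\begin{itemize}
\item[(i)] If $\mathbf a$ is low, the sets $\Den(A)$ are exactly the sets
$\Delta\cap[0,p]$ with $p\in[0,1]$ a left-$\Pi^0_3$ real.
\item[(ii)] If $\mathbf a$ is not low, the sets $\Den(A)$ are exactly the
nonempty initial segments of $\Delta$ with left-$\Sigma^0_4$ supremum.
Each of them occurs for some $A$ of density $1$.
\end{itemize}
\end{thm}

In Section \ref{lu} we treat subsets which need not have a density. Among
other things, we show that every low c.e.\ set has a computable subset of
the same lower density. This was proved in \cite{DJS}, Theorem 3.15, when
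that lower density is a $\Delta^0_2$ real.

Finally, we apply the classification to \emph{effective dense
reducibility}, which was introduced by Astor, Hirschfeldt and Jockusch
\cite{AHJ} and is defined in Section \ref{mp}. They asked whether its
degree structures have minimal pairs. Hirschfeldt \cite{H} constructed a
minimal pair in the generic degrees and restated their question as his
Open Question 11. We know of no earlier answer.

\begin{thm}\label{pair}
There are two c.e.\ sets of density $1$ which form a minimal pair in both
the uniform and the nonuniform effective dense degrees.
\end{thm}

\section{Terminology and notation}

Our notation and background results are as in Soare \cite{S}. We identify
sets with their characteristic functions and finite objects with their
codes, and we assume that $\langle e,v\rangle\geq e$. If $A$ is c.e.,
$\{A_s\}$ is a computable enumeration of $A$. A real is
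\emph{left-}$\Sigma^0_n$ or \emph{left-}$\Pi^0_n$ if its lower cut in
$\mathbb Q$ is $\Sigma^0_n$ or $\Pi^0_n$, respectively.

By the Limit Lemma, $X'$ computes a real $r$ if and only if $r$ is the
limit of an $X$-computable sequence of rationals. By Friedberg's jump
inversion theorem, if $\mathbf c,\mathbf d\geq\mathbf 0'$ then
$\J(\mathbf d)\subseteq\J(\mathbf c)$ if and only if
$\mathbf c\leq\mathbf d$.

We will use the following coding, from the proof of \cite{DJS},
Corollary 4.2, without further comment. Let $A$ be an infinite c.e.\ set,
and let $R=\{x_0<x_1<\cdots\}$ be a computable subset of $A$ of density
$0$. If $B\subseteq A$ and $B\leq_T X$, then
$(B\setminus R)\cup\{x_n:n\in X\}$ is a subset of $A$ which is Turing
equivalent to $X$ and has the same lower and upper densities as $B$. In
particular, for $r>0$ we have $\deg X\in\Spec_r(A)$ if and only if $X$
computes a subset of $A$ of density $r$.

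\section{Approximating c.e.\ sets by subsets of prescribed density}

A set with a subset of density $r$ cannot be much thinner than $r$ on any
interval whose length is comparable to its right endpoint. This
obstruction is classical, and underlies P\'olya's minimal density
\cite{P}. In this section we show that, for c.e.\ sets, finding a subset
of density $r$ amounts to computing in the limit both $r$ and the rate at
which the obstruction disappears.

\begin{defn}
The \emph{shortfall} of $S$ at $n$, relative to $r$, is
\[
\delta_r(S,n)=\max_{m\leq n}\bigl(r(n-m)-|S\cap[m,n)|\bigr).
\]
A function $w$ is an \emph{$r$-modulus} for $S$ if
$\delta_r(S,n)\leq2^{-k}n$ for all $k$ and all $n\geq w(k)$.
\end{defn}

Since $\delta_1(S,n)=n(1-\rho_n(S))$, a $1$-modulus is what \cite{DJS}
calls a witness function. For $q\leq r$ we have
\begin{equation}\label{lip}
0\leq\delta_q(S,n)\leq\delta_r(S,n)\leq\delta_q(S,n)+(r-q)n.
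\end{equation}

The first lemma adapts the look-ahead argument of \cite{DJS}, Theorems
3.9 and 3.13.

\begin{lem}\label{look}
Let $A$ be c.e. Suppose $X'$ computes a sequence of triples
$(q_k,\epsilon_k,N_k)$, with $q_k,\epsilon_k$ rational, such that
$\delta_{q_k}(A,n)\leq\epsilon_kn$ for all $k$ and all $n\geq N_k$. Then
$X$ computes a set $S\subseteq A$ such that
$\limsup_n\delta_{q_k}(S,n)/n\leq\epsilon_k$ for all $k$. The procedure
computing $S$ from $X$ depends only on $A$ and on the procedure computing
the sequence from $X'$.
\end{lem}

\begin{proof}
The Limit Lemma uniformly gives $X$-computable approximations
$(q_k[s],\epsilon_k[s],N_k[s])$ to the triples. Let $s(n)$ be the least
$s\geq n$ such that
\[
\delta_{q_k[s]}(A_s,n)\leq\epsilon_k[s]\,n
\quad\text{for every $k\leq n$ with $N_k[s]\leq n$.}
\]
All large $s$ have this property, so $s(n)$ exists. Put
$t(x)=\max\{s(n):n\leq x^2\}$ and $S=\{x:x\in A_{t(x)}\}$. Then $S$ is an
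$X$-computable subset of $A$, and it contains every $x\in A_{s(n)}$ with
$x\geq\sqrt n$.

Fix $k$. If $n$ is large, then $n\geq\max\{k,N_k\}$ and the $k$th triple
has its final value at all stages $s\geq n$. For such $n$,
\[
\delta_{q_k}(S,n)\leq\delta_{q_k}(A_{s(n)},n)+\lceil\sqrt n\,\rceil
\leq\epsilon_kn+\lceil\sqrt n\,\rceil. \qedhere
\]
\end{proof}

The second lemma thins a set so that its counting function follows a
given target.

\begin{lem}\label{greedy}
Let $S\subseteq\omega$, and let $T:\omega\to\mathbb Q$ be nondecreasing
with $T(0)=0$. There is a set $B\subseteq S$ with $B\leq_T S\oplus T$
such that, for all $n$,
\[
\min_{m\leq n}\bigl(T(m)+|S\cap[m,n)|\bigr)-1\leq|B\uh n|\leq T(n)+1.
\]
\end{lem}

\begin{proof}
Put $n$ into $B$ if and only if $n\in S$ and $|B\uh n|<T(n)$. The upper
bound follows by induction. For the lower bound, take the greatest
$m\leq n$ with $|B\uh m|\geq T(m)$. Then $B$ and $S$ agree on the open
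interval $(m,n)$, so $|B\uh n|\geq T(m)+|S\cap[m,n)|-1$.
\end{proof}

The case $r=1$ of the next theorem is the relativized form of \cite{DJS},
Theorem 3.13.

\begin{thm}\label{crit}
Let $A$ be c.e., let $r\in(0,1]$, and let $X$ be any set. Then the
following are equivalent:
\begin{itemize}
\item[(i)] $X$ computes a subset of $A$ of density $r$.
\item[(ii)] $X'$ computes $r$ and an $r$-modulus for $A$.
\end{itemize}
\end{thm}

\begin{proof}
Let $B\leq_T X$ be a subset of $A$ of density $r$. Then $X'$ computes
$r$. Given $k$, it can also find $N_k\geq1$ such that
$|\rho_m(B)-\rho_n(B)|\leq2^{-k}$ for all $m,n\geq N_k$. Thus
$|B\uh m|$ differs from $rm$ by at most $2^{-k}m$ if $m\geq N_k$, and by
at most $N_k$ otherwise. So for $n\geq N_k$ and $m\leq n$,
\[
r(n-m)-|A\cap[m,n)|\leq(rn-|B\uh n|)+(|B\uh m|-rm)\leq2^{1-k}n+N_k.
\]
Hence $w(k)=2^{k+1}N_{k+2}$ is an $r$-modulus for $A$.

Now assume (ii), with modulus $w$. Using $X'$, choose $q_k\in Q$ with
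$r-2^{-k}<q_k<r$, and apply Lemma \ref{look} to the triples
$(q_k,2^{-k},w(k))$. By \eqref{lip}, the resulting $X$-computable set
$S\subseteq A$ satisfies $\delta_r(S,n)=o(n)$. Let $\{r_j\}$ be an
$X$-computable sequence of rationals in $[0,1]$ converging to $r$, and
put $T(n)=\sum_{j<n}r_j$. Then $\eta(n)=\max_{m\leq n}|T(m)-rm|$ is
$o(n)$. The set $B$ of Lemma \ref{greedy} satisfies
\[
rn-\eta(n)-\delta_r(S,n)-1\leq|B\uh n|\leq rn+\eta(n)+1,
\]
so it has density $r$.
\end{proof}

\section{Turing degrees of subsets of prescribed density}

We now prove Theorem \ref{main} and deduce Theorem \ref{worst}. The
following standard fact takes the place of permitting.

\begin{lem}\label{wit}
Let $C$ be c.e., and let $V$ be c.e.\ in $C$. There is a $\Pi^0_1$ set
$P\leq_T C$ such that, for each $x$, the number of $y$ with
$\langle x,y\rangle\in P$ is $1$ if $x\in V$ and $0$ otherwise.
\end{lem}

\begin{proof}
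Let $V$ be the domain of $\Phi^C$. Call a string $\sigma$ \emph{minimal
for $x$} if $\Phi^\sigma(x)$ converges within $|\sigma|$ steps and no
proper initial segment of $\sigma$ has the corresponding property. Put
$\langle x,\langle\sigma,s\rangle\rangle$ into $P$ if $\sigma$ is minimal
for $x$, $s$ is the least stage at which $\sigma$ is an initial segment
of $C_s$, and no number below $|\sigma|$ enters $C$ after stage $s$. The
first two conditions are decidable, and the third is $\Pi^0_1$ and
decidable from $C$. The conditions force $\sigma$ to be an initial
segment of $C$. If $x\in V$, exactly one such segment is minimal for $x$,
and otherwise none is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (i), let
\[
V_{q,i}=\{n:\delta_q(A,n)>2^{-i}n\}.
\]
These sets are uniformly $A$-computable, so $f(q,i)=|V_{q,i}|$ is an
$\mathbf a$-profile. Fix $r$, and fix $X$ such that $X'$ computes $r$. By
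Theorem \ref{crit}, it suffices to show that $X'$ computes an $r$-modulus
for $A$ if and only if $f^{<r}$ is finite-valued and $X'$-computable.
Note that $A\leq_T X'$.

If $w$ is an $r$-modulus and $q<r$, then $V_{q,i}\subseteq[0,w(i))$ by
\eqref{lip}. So $f^{<r}$ is finite-valued and computable from $w$, $r$
and $A$. Conversely, suppose $X'$ computes $f^{<r}$. Given $k$, it finds
$q\in Q$ with $r-2^{-k-1}<q<r$. Knowing the size of $V_{q,k+1}$, it lists
this set and lets $w(k)$ exceed all its elements. By \eqref{lip}, $w$ is
an $r$-modulus.

For (ii), let $C\in\mathbf a$ be c.e.\ and let $f(q,i)=|V_{q,i}|$. Fix a
computable bijection $e:Q\times\omega\to\omega$, and apply Lemma
\ref{wit} to the set $\{\langle e(q,i),v\rangle:v\in V_{q,i}\}$ to obtain
$P$. Each number $j$ has the form
$\langle\langle e(q_j,i_j),v\rangle,y\rangle$. Call $(q_j,i_j)$ the
\emph{type} of $j$, and write $e_j=e(q_j,i_j)$, so that $e_j\leq j$.
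Exactly $f(q,i)$ elements of $P$ have type $(q,i)$.

Define
\[
a_j=2^{(j+1)^2},\qquad I_j=\bigl[(1-2^{-e_j-1})a_j,\ a_j\bigr).
\]
The intervals $I_j\subseteq[a_j/2,a_j)$ have integer endpoints and are
pairwise disjoint. For $q\in Q$ let
$E_q=\{x:\lfloor q(x+1)\rfloor>\lfloor qx\rfloor\}$, so that
$|E_q\cap[m,n)|$ differs from $q(n-m)$ by less than $1$. We thin $I_j$ to
density $q_j$ exactly when $j\in P$:
\[
A^*=\omega\setminus\bigcup_{j\in P}(I_j\setminus E_{q_j}).
\]
Since $P$ is $\Pi^0_1$ and $P\leq_T C$, the set $A^*$ is c.e.\ and
$A^*\leq_T C$. Let $A$ agree with $A^*$ except on the powers of $2$, and
let $2^n\in A$ if and only if $n\in C$. Then $A$ is a c.e.\ set of degree
$\mathbf a$. It differs from $A^*$ only on a computable set of density
$0$, so $\Spec_r(A)=\Spec_r(A^*)$. As before, fix $r$ and $X$ such that
$X'$ computes $r$. We show that $X'$ computes an $r$-modulus for $A^*$ if
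and only if $f^{<r}$ is finite-valued and $X'$-computable. Note that
$P\leq_T X'$.

Suppose $w\leq_T X'$ is an $r$-modulus for $A^*$. Given $q<r$ and $i$,
use $X'$ to find $k$ with $2^{1-k}\leq(r-q)2^{-e(q,i)-1}$. If $j\in P$
has type $(q,i)$, then taking $m=\min I_j$ in the definition of the
shortfall gives
\[
\delta_r(A^*,a_j)>(r-q)|I_j|-1\geq2^{1-k}a_j-1.
\]
If $a_j\geq2^k$, the right side is at least $2^{-k}a_j$, and so
$a_j<w(k)$. Thus every $j\in P$ of type $(q,i)$ has
$a_j<\max\{2^k,w(k)\}$. There are finitely many such $j$, and $X'$ can
count them to obtain $f(q,i)$.

Conversely, suppose $f^{<r}$ is finite-valued and $X'$-computable. Given
$k$, the oracle $X'$ can list all $j\in P$ with $q_j<r$ and $e_j\leq k$,
because only finitely many types are involved and it knows the number of
elements of each. Let $j_0>k$ exceed all of these $j$. We claim that
$w(k)=a_{j_0}$ defines an $r$-modulus.

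Let $n\geq a_{j_0}$ and $m\leq n$, and let $j$ be greatest with
$\min I_j<n$. Then $j\geq j_0$ and $a_j<2n$. We must bound
\[
r(n-m)-|A^*\cap[m,n)|=\sum_{m\leq x<n}(r-A^*(x)).
\]
The terms with $x<a_{j-1}$ contribute at most
$a_{j-1}=2^{-2j-1}a_j\leq2^{-k-1}n$. The terms with $x\geq a_{j-1}$ and
$x\notin I_j$ are not positive, as these $x$ lie in $A^*$. For the terms
with $x\in I_j$ there are three cases.
\begin{itemize}
\item If $j\notin P$, they are not positive.
\item If $j\in P$ and $q_j\geq r$, they contribute at most $1$, and
$1\leq2^{-k-1}n$.
\item If $j\in P$ and $q_j<r$, then $e_j>k$ by the choice of $j_0$, so
they contribute at most $|I_j|\leq2^{-k-2}a_j\leq2^{-k-1}n$.
\end{itemize}
Hence $\delta_r(A^*,n)\leq2^{-k}n$, which proves the claim and (ii).

Finally, $A$ has density $1$ if and only if $\Spec_1(A)\neq\emptyset$,
which holds if and only if $f^{<1}=f$ is finite-valued.
\end{proof}

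\begin{cor}\label{cones}
Let $\mathbf a$ be a c.e.\ degree.
\begin{itemize}
\item[(i)] If $A\in\mathbf a$ is a c.e.\ set of density $1$, there is a
unique degree $\mathbf c(A)\geq\mathbf 0'$ with
$\Spec_1(A)=\J(\mathbf c(A))$, and $\mathbf c(A)$ is c.e.\ in
$\mathbf a$.
\item[(ii)] If $\mathbf c\geq\mathbf 0'$ is c.e.\ in $\mathbf a$, there
is a c.e.\ set $A\in\mathbf a$ of density $1$ with
$\Spec_r(A)=\J(\mathbf c\cup\deg r)$ for all $r\in(0,1]$.
\end{itemize}
\end{cor}

\begin{proof}
For (i), take $\mathbf c(A)=\mathbf 0'\cup\deg f$, where $f$ is a profile
for $A$. The function $f$ is Turing equivalent to the set
$\{(q,i,t):t<f(q,i)\}$, which is c.e.\ in $\mathbf a$. Uniqueness follows
from jump inversion. For (ii), let $Y\in\mathbf c$ be c.e.\ in
$\mathbf a$ and use the profile $f(q,i)=Y(i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{worst}]
The first assertion is Corollary \ref{cones}(ii) with
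$\mathbf c=\mathbf a'$. For the second, note that $\mathbf a'$ computes
any finite value of an $\mathbf a$-profile $f$, by asking whether
$f(q,i)>t$ for $t=0,1,\dots$. So if $f^{<r}$ is finite-valued, it is
computable in $\mathbf a'\cup\deg r$.
\end{proof}

We obtain the following extension of Theorem \ref{old}, which is the case
$\mathbf b=\mathbf 0$.

\begin{cor}
Let $\mathbf a$ be a c.e.\ degree and let $\mathbf b$ be any degree. Then
the following are equivalent:
\begin{itemize}
\item[(i)] $\mathbf a'\leq\mathbf b'$.
\item[(ii)] Every c.e.\ set of density $1$ in $\mathbf a$ has a
$\mathbf b$-computable subset of density $1$.
\item[(iii)] Every c.e.\ set of density $1$ in $\mathbf a$ has a
$\mathbf b$-computable subset of nonzero density.
\end{itemize}
\end{cor}

\begin{proof}
The second assertion of Theorem \ref{worst} shows that (i) implies (ii),
which clearly implies (iii). The first assertion shows that (iii) implies
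(i).
\end{proof}

\section{Arithmetical complexity of the densities of computable subsets}

In this section we prove Theorem \ref{den}. By Theorem \ref{main}, the
sets $\Den(A)$ for c.e.\ $A\in\mathbf a$ are exactly the sets
\[
\Den(f)=\{r\in\Delta:f^{<r}\text{ is finite-valued and }f^{<r}\leq_T0'\}
\]
for $\mathbf a$-profiles $f$. Each is an initial segment of $\Delta$
containing $0$.

\begin{proof}[Proof of Theorem \ref{den}(i)]
Let $\mathbf a$ be low, and let $f$ be an $\mathbf a$-profile. Put
\[
p=\inf\bigl(\{1\}\cup\{q:(\exists i)\,f(q,i)=\infty\}\bigr).
\]
Then $f^{<r}$ is finite-valued if and only if $r\leq p$. In that case
$f^{<r}$ is computable in $\mathbf a'\cup\deg r$, so
$\Den(f)=\Delta\cap[0,p]$. The relation $f(q,i)=\infty$ is $\Pi^0_2$ in
$\mathbf a$, and hence $\Pi^0_2$ by lowness. So the set of rationals
greater than $p$ is $\Sigma^0_3$, and $p$ is left-$\Pi^0_3$.

Conversely, if $p\in[0,1]$ is left-$\Pi^0_3$, there is a computable
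function $h$ such that, for $q\in Q$, we have $q>p$ if and only if
$W_{h(q,i)}$ is infinite for some $i$. The profile $f(q,i)=|W_{h(q,i)}|$
then has $\Den(f)=\Delta\cap[0,p]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{den}(ii)]
A rational $q$ is less than $\sup\Den(A)$ if and only if there are a
rational $q'>q$ and an index $e$ such that $\varphi_e$ is the
characteristic function of a subset of $A$ of density $q'$. The condition
on $q'$ and $e$ is $\Pi^0_3$, so the supremum is left-$\Sigma^0_4$.

Now let $D$ be a nonempty initial segment of $\Delta$ whose supremum
$\alpha$ is left-$\Sigma^0_4$. We construct a $\{0,1\}$-valued
$\mathbf a$-profile $f$ with $\Den(f)=D$. Let $C\in\mathbf a$ be c.e., so
that $C'\not\leq_T0'$. Fix a $C$-computable enumeration of $C'$ by finite
sets. Note that this enumeration is also $0'$-computable.

\smallskip
\textbf{Case 1.} $\alpha\in D$. Then $\alpha$ is the limit of a
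computable sequence of rationals $\{\alpha_t\}$. Let $f(q,i)=1$ if $i$
enters $C'$ at a stage $t$ with $\alpha_t<q$, and let $f(q,i)=0$
otherwise. Given $q<\alpha$, the oracle $0'$ can find a bound on the
stages $t$ with $\alpha_t<q$. Hence $f^{<\alpha}\leq_T0'$. If
$q>\alpha$, then $f(q,\cdot)$ differs finitely from $C'$, and so is not
$0'$-computable. Thus $\Den(f)=\Delta\cap[0,\alpha]=D$.

\smallskip
\textbf{Case 2.} $\alpha\notin D$. Then $\alpha>0$ and
$D=\Delta\cap[0,\alpha)$. We run a form of the Sacks coding strategy (see
\cite{S}) relative to $0'$, and block it at rationals which appear to lie
below $\alpha$.

Since $\alpha$ is left-$\Sigma^0_4$, there are a computable sequence
$\{p_x\}$ in $Q$ and a computable relation $R$ with the following
property. Call $x$ \emph{good} if
$(\forall y)(\exists z)(\forall v)R(x,y,z,v)$. Then the numbers $p_x$ with
$x$ good are exactly the elements of $Q$ below $\alpha$. Say that $x$
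\emph{allows $i$ at stage $t$} if
\[
(\exists y\leq i)(\forall z\leq t)(\exists v)\,\neg R(x,y,z,v).
\]
This relation is c.e. If $x$ is not good, it allows every sufficiently
large $i$ at every stage. If $x$ is good, then from $x$ and $i$ the
oracle $0'$ can find a stage after which $x$ never allows $i$.

Let $Q_n=\{0,p_0,\dots,p_n\}$. We consider only triples $(n,q,i)$ with
$q\in Q_n$. Let $Y$ be the set of such triples for which $i$ enters $C'$
at a stage at which it is allowed by every $x\leq n$ with $p_x>q$. Then
$Y$ is c.e.\ in $C$, and we fix a $C$-computable enumeration $\{Y_t\}$.
Say that $x$ \emph{blocks} $(n,q)$ if $x\leq n$, $x$ is good, and
$p_x>q$. The remarks above give two facts.
\begin{itemize}
\item[(a)] If $x$ blocks $(n,q)$, then $0'$ computes $Y(n,q,i)$,
uniformly in $x,n,q,i$.
\item[(b)] If $(n,q)$ is unblocked, then $Y(n,q,i)=C'(i)$ for all but
finitely many $i$.
\end{itemize}

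Let $\psi_n$ be the $n$th partial $0'$-computable function, and let
$\psi_{n,t}$ be the result of running it for $t$ steps with the true
oracle. We assume that $\psi_{n,t}(n,q,i)$ diverges when $i\geq t$. Define
the $\Sigma^0_2$ set
\[
Z=\{(n,q,i):(\exists t)(\forall i'<i)\,
[\psi_{n,t}(n,q,i')\downarrow=Y_t(n,q,i')]\}.
\]
\begin{itemize}
\item[(c)] If $(n,q)$ is unblocked, then $Z$ contains only finitely many
triples $(n,q,i)$, and on one of them $\psi_n$ diverges or differs from
$Y$.
\end{itemize}
Indeed, by (b) and the nonlowness of $C$, there is a least $i_0$ such
that $\psi_n(n,q,i_0)$ diverges or differs from $Y(n,q,i_0)$. By
minimality, $(n,q,i_0)\in Z$. If $i>i_0$ and $t$ witnesses that
$(n,q,i)\in Z$, then $i\leq t$ and $Y_t(n,q,i_0)\neq Y(n,q,i_0)$. The
latter holds for only finitely many $t$, so (c) follows.

It remains to code the restriction of $Y$ to $Z$ by a set which is c.e.\
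in $C$. Choose a computable relation $R^*$ such that $u\in Z$ if and only
if $(\exists y)(\forall z)R^*(u,y,z)$, and call such a $y$ a
\emph{witness} for $u$. Let $f(q,\langle n,i,y\rangle)=1$ if $q\in Q_n$
and $u=(n,q,i)$ enters $Y$ at a stage $t$ such that
$(\forall z\leq t)R^*(u,y,z)$. Let $f$ be $0$ elsewhere. Then $f$ is an
$\mathbf a$-profile.

The oracle $0'$ decides whether $y$ is a witness for $u$. If it is not,
then $0'$ finds a bound on the relevant stages $t$ and computes
$f(q,\langle n,i,y\rangle)$. If it is, then
\begin{equation}\label{read}
f(q,\langle n,i,y\rangle)=Y(n,q,i).
\end{equation}

Suppose $r\in\Delta$ and $r<\alpha$. To compute $f^{<r}$ from $0'$, it
suffices to compute $Y(n,q,i)$ for the triples in $Z$ with $q<r$. Fix a
good $x$ with $p_x>r$. It blocks all pairs $(n,q)$ with $n\geq x$ and
$q<r$, and (a) applies to them uniformly. Only finitely many pairs
remain, since each $Q_n$ is finite. Each is handled by (a) if it is
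blocked, and by a finite table, using (c), if it is not. Hence
$r\in\Den(f)$.

Suppose instead that $r\geq\alpha$ and $f^{<r}\leq_T0'$. By searching for
a witness and using \eqref{read}, we obtain a partial $0'$-computable
function $\psi_n$ which agrees with $Y$ on all triples in $Z$ whose
second coordinate is less than $\alpha$. Let $q$ be the greatest element
of $\{0\}\cup\{p_x:x\leq n\text{ and $x$ is good}\}$. Then $q\in Q_n$,
$q<\alpha$, and $(n,q)$ is unblocked. This contradicts (c). Hence
$\Den(f)=D$.
\end{proof}

\section{Lower and upper density}\label{lu}

We now drop the requirement that the subset have a density. Lower density
again leads to jump cones, but upper density does not.

\begin{thm}
Let $A$ be a c.e.\ set of degree $\mathbf a$ and lower density
$\alpha>0$. The degrees of the subsets of $A$ of lower density $\alpha$
form a jump cone $\J(\mathbf c)$, where $\mathbf c$ is c.e.\ in
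$\mathbf a$. In particular, if $A$ is low, it has a computable subset of
lower density $\alpha$.
\end{thm}

\begin{proof}
Let $L$ be the set of pairs $(p,N)$ such that $p\in Q$, $p<\alpha$,
$N\geq1$, and $\rho_n(A)\geq p$ for all $n\geq N$. The condition
$p<\alpha$ is decidable if $\alpha$ is rational and redundant otherwise.
So the complement of $L$ is c.e.\ in $A$. We show that $\mathbf c=\deg L$
works.

If $L\leq_T X'$, apply Lemma \ref{look} to the triples $(1,1-p,N)$ with
$(p,N)\in L$. This gives an $X$-computable subset of $A$ whose lower
density is at least $p$ for every $p\in Q$ below $\alpha$.

Conversely, let $B\leq_T X$ be a subset of $A$ of lower density $\alpha$.
For $p\in Q$ and $N\geq1$, we have $(p,N)\in L$ if and only if $p<\alpha$
and there is an $M\geq N$ such that $\rho_n(A)\geq p$ for $N\leq n<M$ and
$\rho_n(B)\geq p$ for all $n\geq M$. Again the condition $p<\alpha$ is
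decidable or redundant, so $L$ is c.e.\ in $X'$. Its complement is c.e.\
in $0'$, and hence $L\leq_T X'$.
\end{proof}

Recall that a degree is \emph{hyperimmune} if it computes a function not
dominated by any computable function.

\begin{thm}
Let $A$ be a c.e.\ set of upper density $\beta>0$. The degrees of the
subsets of $A$ of upper density $\beta$ are either all the degrees or
exactly the hyperimmune degrees.
\end{thm}

\begin{proof}
For a function $F$, let $A[F]=\{x:x\in A_{F(x)}\}$. Suppose $F$ is
increasing and not dominated by any computable function, and let
$q<\beta$ be rational. Given $n$, we can effectively find $m>n$ and a
stage $g(n)$ with $|A_{g(n)}\cap[n,m)|\geq qm$. For infinitely many $n$
we have $F(n)\geq g(n)$, and then $\rho_m(A[F])\geq q$ for the
corresponding $m$. So $A[F]$ has upper density $\beta$, and all
hyperimmune degrees occur.

Suppose some $B\subseteq A$ of upper density $\beta$ does not have
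hyperimmune degree. We have $B\subseteq A[F]$ for some $F\leq_T B$, and
$F$ is majorized by a computable function $F^*$. Then $A[F^*]$ is a
computable subset of $A$ of upper density $\beta$, so all degrees occur.
\end{proof}

The first alternative holds for $A=\omega$, and the second for the set
constructed in \cite{DJS}, Theorem 3.8.

Next we show that if $A$ is c.e.\ of density $1$ and $\alpha<\beta$, then
the degrees of the subsets of $A$ with lower density $\alpha$ and upper
density $\beta$ do not depend on $A$. Together with Theorem \ref{main},
this settles every pair $(\alpha,\beta)$ for such sets. We do not
determine the corresponding degrees for all pairs $\alpha<\beta$ when $A$
does not have density $1$.

\begin{thm}
Let $A$ be a c.e.\ set of density $1$, and let $Y$ be any set with lower
density $\alpha$ and upper density $\beta>\alpha$. Then $Y$ computes a
subset of $A$ with lower density $\alpha$ and upper density $\beta$.
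\end{thm}

\begin{proof}
The rationals $y_k=(|Y\uh k|+1)/(k+2)$ lie in $(0,1)$ and have lower
limit $\alpha$ and upper limit $\beta$. Fix rationals $u$ and
$\epsilon>0$ with $\alpha<u-\epsilon<u<\beta$. Lemma \ref{look}, applied
to a constant sequence, gives a computable set $S^*\subseteq A$ of lower
density greater than $1-\epsilon$.

Using $Y$, search successively for integers $c_k>0$ and stages $s_k$ with
the following properties. The closed real interval $H_k$ with endpoints
\[
c_ky_k/u\qquad\text{and}\qquad c_k(1-y_k)/(1-u)
\]
lies to the right of $k2^k$ and of all earlier intervals, and
$\rho_n(A_{s_k})\geq1-2^{-k}$ for all integers $n\in H_k$. The search
succeeds because $A$ has density $1$. Note that $c_k\in H_k$. The set
\[
S=S^*\cup\bigcup_k\bigl(A_{s_k}\cap[k,\infty)\bigr)
\]
is a $Y$-computable subset of $A$, and $\rho_n(S)\geq1-2^{1-k}$ for
$n\in H_k$.

Let $T$ be the continuous function which equals $ux$ outside the
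intervals $H_k$, satisfies $T(c_k)=y_kc_k$, and is linear on each of the
two parts into which $c_k$ divides $H_k$. By the choice of the endpoints,
its slopes on these parts are $0$ and $1$. Thus
$0\leq T(n)-T(m)\leq n-m$ for $m\leq n$, and $T(x)/x$ lies between $u$
and $y_k$ on $H_k$. Lemma \ref{greedy} gives a $Y$-computable set
$B\subseteq S$ with
\[
\frac{T(n)}n-(1-\rho_n(S))-\frac1n\leq\rho_n(B)\leq\frac{T(n)}n+\frac1n.
\]
For large $n$ outside the intervals $H_k$, this puts $\rho_n(B)$ between
$\alpha$ and $\beta$. On $H_k$, the difference between $\rho_n(B)$ and
$T(n)/n$ tends uniformly to $0$ as $k\to\infty$. Since
$T(c_k)/c_k=y_k$, the set $B$ has lower density $\alpha$ and upper
density $\beta$.
\end{proof}

\section{The minimal pair problem for effective dense
reducibility}\label{mp}

We begin with the definitions from \cite{AHJ}. See Gerdes \cite{G} for
recent work on these reducibilities.

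\begin{defn}
An \emph{effective dense description} of $g:\omega\to\omega$ is a total
function $d$ such that $d(n)\in\{g(n),\square\}$ for all $n$ and
$\{n:d(n)\neq\square\}$ has density $1$. We write $g\ned h$ if every
effective dense description of $h$ computes one of $g$. We write
$g\ued h$ if a single Turing functional does this for all effective dense
descriptions of $h$.
\end{defn}

For either reducibility, the least degree consists of the functions with
a computable effective dense description. A \emph{minimal pair} is a pair
of nonzero degrees whose only common lower bound is the least degree.

Let $A$ be a c.e.\ set of density $1$. From an effective dense
description $d$ of $A$ we obtain the subset $d^{-1}(1)$ of density $1$.
From a subset of density $1$ we obtain the description which is $1$ on
that subset and $\square$ elsewhere. So we may work with subsets instead
of descriptions. Let $w_A$ be the pointwise least $1$-modulus for $A$. It
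is uniformly computable from $0'$ and any $1$-modulus for $A$, so Theorem
\ref{crit} gives
\[
\mathbf c(A)=\deg(w_A\oplus0').
\]

\begin{lem}\label{order}
Let $A$ and $B$ be c.e.\ sets of density $1$. Then $A\ued B$, $A\ned B$,
and $\mathbf c(A)\leq\mathbf c(B)$ are equivalent.
\end{lem}

\begin{proof}
Clearly $A\ued B$ implies $A\ned B$. The latter gives
$\Spec_1(B)\subseteq\Spec_1(A)$, and hence
$\mathbf c(A)\leq\mathbf c(B)$.

Now suppose $w_A\leq_T w_B\oplus0'$, and let $X\subseteq B$ have density
$1$. Then $X'$ uniformly computes a $1$-modulus for $X$, which is also a
$1$-modulus for $B$. So $X'$ uniformly computes $w_B$, and then $w_A$.
Lemma \ref{look}, applied to the triples $(1,2^{-k},w_A(k))$, gives a
single functional which computes from each such $X$ a subset of $A$ of
density $1$.
\end{proof}

To find meets we must control all functions below $A$, and not just the
c.e.\ sets. The next lemma does this. We force as in the usual proofs of
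jump inversion, making a given set the limit of the columns of an oracle.
The step of collecting the answers given by all extensions of one
condition is also standard; compare \cite{AHJ}, Section 3.

\begin{lem}\label{below}
Let $A$ be a c.e.\ set of density $1$, and let $g\ned A$. Then there is a
c.e.\ set $D$ of density $1$ such that $\mathbf c(D)\leq\mathbf c(A)$ and
the restriction of $g$ to $D$ is partial computable.
\end{lem}

\begin{proof}
Fix a set $Y\in\mathbf c(A)$, so that $0'\leq_T Y$. A \emph{condition} is
a pair $p=(\sigma,l)$ with $\sigma\in2^{<\omega}$ and $l\in\omega$. Let
$U_p$ be the set of strings $\tau$ extending $\sigma$ such that
$\tau(\langle j,x\rangle)=Y(j)$ whenever $j<l$ and
$|\sigma|\leq\langle j,x\rangle<|\tau|$. The set $U_p$ is computable, and
$Y$ can find an index for it from $p$. A condition $p'=(\tau,l')$
\emph{extends} $p$ if $\tau\in U_p$ and $l'\geq l$. In that case
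$U_{p'}\subseteq U_p$.

Given a Turing functional $\Phi$, say that $\tau$ \emph{fails $k$ at $n$}
if $\Phi^\tau(x)\downarrow=\square$ for more than $2^{-k}n$ numbers
$x<n$. Call $p$ \emph{adequate} for $\Phi$ if the following hold.
\begin{itemize}
\item[(1)] If $\tau\in U_p$ and $\Phi^\tau(x)\downarrow$, then
$\Phi^\tau(x)\in\{g(x),\square\}$.
\item[(2)] For every extension $p'$ of $p$ and every $x$, there is a
$\tau\in U_{p'}$ with $\Phi^\tau(x)\downarrow$.
\item[(3)] For every $k$ there are an extension $p'$ of $p$ and a number
$N$ such that no $\tau\in U_{p'}$ fails $k$ at any $n\geq N$.
\end{itemize}

We claim that some condition is adequate for some functional. Suppose
not. We build a sequence of conditions $(\sigma_s,l_s)$, each extending
the last, with $|\sigma_s|$ and $l_s$ tending to infinity, and we let
$X=\bigcup_s\sigma_s$. Each functional $\Phi$ is considered at some step,
say when the current condition is $p$. If (1) fails for $p$, we extend so
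that $\Phi^X$ gives a wrong answer. If (2) fails, we extend so that
$\Phi^X$ is not total. Otherwise (3) fails for some $k$. Then, for every
extension $p'$ of $p$ and every $N$, some $\tau\in U_{p'}$ fails $k$ at
some $n\geq N$. We reserve infinitely many later steps, leaving
infinitely many free, and at the $N$th reserved step we extend to such a
$\tau$. This makes $\{x:\Phi^X(x)=\square\}$ have upper density at least
$2^{-k}$.

Thus $X$ computes no effective dense description of $g$. On the other
hand, $Y(j)=\lim_xX(\langle j,x\rangle)$ for all $j$, so $Y\leq_T X'$.
Hence $X$ computes a subset of $A$ of density $1$. This contradicts
$g\ned A$ and proves the claim.

Fix $p$ adequate for $\Phi$, and let
\[
D=\{x:(\exists\tau\in U_p)\,[\Phi^\tau(x)\downarrow\neq\square]\}.
\]
Then $D$ is c.e., and by (1) the restriction of $g$ to $D$ is partial
computable. Given $k$, the oracle $Y$ can search for $p'$ and $N$ as in
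(3). Indeed, $Y$ decides whether $p'$ extends $p$, and the remaining
requirement is $\Pi^0_1$ in $N$, $k$ and an index for $U_{p'}$.

Let $n\geq N$. Applying (2) $n$ times, we obtain a $\tau\in U_{p'}$ with
$\Phi^\tau(x)\downarrow$ for all $x<n$. At most $2^{-k}n$ of these values
are $\square$, and the other arguments $x$ lie in $D$. So
$\delta_1(D,n)\leq2^{-k}n$. We have shown that $Y$ computes a
$1$-modulus for $D$. Hence $D$ has density $1$ and
$\mathbf c(D)\leq\mathbf c(A)$.
\end{proof}

Let $\mathcal R'$ be the partial order of the degrees which are above
$\mathbf 0'$ and c.e.\ in $\mathbf 0'$.

\begin{thm}\label{embed}
For either $\ned$ or $\ued$, the map $A\mapsto\mathbf c(A)$ induces an
isomorphism from the degrees of the c.e.\ sets of density $1$ onto
$\mathcal R'$. Its inverse embeds $\mathcal R'$ into the effective dense
degrees of all functions, preserving the least element, binary joins, and
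all binary meets that exist in $\mathcal R'$.
\end{thm}

\begin{proof}
The range of $\mathbf c$ is $\mathcal R'$ by Corollary \ref{cones}, and
Lemma \ref{order} gives the isomorphism. The least element is preserved
because $\mathbf c(\omega)=\mathbf 0'$.

Let $A$ and $B$ be c.e.\ sets of density $1$. The intersection of two
sets of density $1$ has density $1$, so $A\cap B$ is their join for both
reducibilities. Thus joins are preserved.

Suppose that $\mathbf c(M)$ is the meet of $\mathbf c(A)$ and
$\mathbf c(B)$ in $\mathcal R'$, where $M$ is c.e.\ of density $1$. Then
$M\ued A$ and $M\ued B$. It suffices to show that $g\ued M$ whenever
$g\ned A$ and $g\ned B$. Apply Lemma \ref{below} to $A$ and to $B$,
obtaining sets $D_0$ and $D_1$, and let $D=D_0\cup D_1$. The restriction
of $g$ to $D$ is partial computable, so $g\ued D$. A $1$-modulus for
either $D_i$ is a $1$-modulus for $D$, so
\[
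\mathbf c(D)\leq\mathbf c(D_0)\leq\mathbf c(A)\qquad\text{and}\qquad
\mathbf c(D)\leq\mathbf c(D_1)\leq\mathbf c(B).
\]
Since $\mathbf c(D)\in\mathcal R'$, it follows that
$\mathbf c(D)\leq\mathbf c(M)$. By Lemma \ref{order}, $g\ued D\ued M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pair}]
Lachlan \cite{L} and Yates \cite{Y} proved that there are two nonzero
c.e.\ degrees with meet $\mathbf 0$. Relativized to $\mathbf 0'$, their
theorem gives degrees $\mathbf c_0,\mathbf c_1>\mathbf 0'$ in
$\mathcal R'$ with meet $\mathbf 0'$. Choose c.e.\ sets $A_0,A_1$ of
density $1$ with $\mathbf c(A_i)=\mathbf c_i$. By Theorem \ref{embed},
they form a minimal pair for both reducibilities.
\end{proof}

\end{document}
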